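% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads
\topmatter
\title
Bounded ergodic cocycles \\ with values in amenable groups
\endtitle

\abstract
We show that every ergodic nonsingular action of a countable amenable group $\Gamma$ on a nonatomic standard probability space has a bounded ergodic cocycle with values in any given compactly generated amenable locally compact second countable group $G$.
We determine all pairs $(\Gamma,G)$, with $\Gamma$ amenable, for which this conclusion holds.
More generally, if an ergodic action of a countable group is not strongly ergodic then every amenable ergodic $G$-action is the Mackey action of a cocycle of arbitrarily slow uniform growth.
This property fails for every strongly ergodic action.
\endabstract
\endtopmatter

\document

\head 0. Introduction
\endhead

Throughout the paper, $\Gamma$ is a countably infinite group and $G$ is a locally compact second countable group with a left Haar measure $\lambda_G$.
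By an {\it action} of $\Gamma$ we mean an ergodic nonsingular action on a nonatomic standard probability space $(X,\goth B,\mu)$.
It need not be free.
A $G$-valued {\it cocycle} of the action is a family $\alpha=(\alpha_\gamma)_{\gamma\in\Gamma}$ of measurable maps $X\to G$ such that
$$
\alpha_{\gamma\delta}(x)=\alpha_\gamma(\delta x)\alpha_\delta(x)\qquad\text{for all $\gamma,\delta\in\Gamma$ and a.e. $x$.}
$$
The cocycle is {\it ergodic} if the {\it skew product} $\gamma(x,g):=(\gamma x,\alpha_\gamma(x)g)$ is ergodic on $(X\times G,\mu\times\lambda_G)$.
It is {\it bounded} if every $\alpha_\gamma$ takes almost all of its values in a compact set, which may depend on $\gamma$.

When $\Gamma$ and $G$ are amenable, ergodic cocycles exist.
One constructs them for a single transformation (\cite{Her}, \cite{GoSi1}, \cite{AaWe2}) and transports them to $\Gamma$ by an orbit equivalence \cite{Co--We}.
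The second step does not respect boundedness, so results for $\Gamma=\Bbb Z$ do not yield bounded cocycles of other groups.
Aaronson and Weiss \cite{AaWe3} constructed bounded ergodic cocycles of probability preserving $\Bbb Z^d$-actions with values in closed subgroups of $\Bbb R^n$.
Danilenko \cite{Da2} extended this to free nonsingular actions of all amenable $\Gamma$ and to compactly generated [FIA]-groups $G$, i.e\. those whose inner automorphisms form a relatively compact group.
This is the most general earlier result known to us.
All these $G$ are compact-by-Abelian.
Thus the Heisenberg group, the $ax+b$ group and the lamplighter group are not covered, even for probability preserving $\Bbb Z^2$-actions.

Our first result gives the exact range of validity of the theorem.

\proclaim{Theorem 0.1}
Let $\Gamma$ be amenable.
The following are equivalent.
\roster
\item"(a)" Every action of $\Gamma$ has a bounded ergodic $G$-valued cocycle.
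\item"(b)" Every free action of $\Gamma$ has a bounded ergodic $G$-valued cocycle.
\item"(c)" $G$ is amenable, and either $G$ is compactly generated or $\Gamma$ is locally finite.
\endroster
If $\Gamma$ is finitely generated then these conditions are also equivalent to
\roster
\item"(d)" Some action of $\Gamma$ has a bounded ergodic $G$-valued cocycle.
\endroster
\endproclaim

The existence part is a special case of a theorem in which neither group has to be amenable.
To state it we need some terminology.
\roster
\item"---" A sequence $(A_n)$ in $\goth B$ is {\it asymptotically invariant} if $\mu(A_n\triangle\gamma A_n)\to0$ for all $\gamma\in\Gamma$.
The action is {\it strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ for all such sequences.
Actions of amenable groups are never strongly ergodic.
\item"---" The {\it Mackey action} of $\alpha$ is the $G$-action induced by the right translations on the space of ergodic components of the skew product.
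It is the one-point action if and only if $\alpha$ is ergodic.
\item"---" Amenability of a nonsingular $G$-action is meant in the sense of Zimmer \cite{Zi}.
The one-point action is amenable if and only if $G$ is amenable.
\item"---" A function $\omega:\Gamma\to\Bbb N=\{1,2,\dots\}$ is {\it proper} if every set $\{\gamma\mid\omega(\gamma)\le k\}$ is finite.
\item"---" For a subset $H$ of a group, $H^k$ is the set of products of $k$ elements of $H$, and $H^0:=\{1\}$.
\endroster

\proclaim{Theorem 0.2}
Fix an action of $\Gamma$ which is not strongly ergodic.
Let $W$ be an amenable ergodic nonsingular $G$-action on a standard measure space, possibly with atoms.
\roster
\item"(i)" Let $H$ be a symmetric subset of $G$ which contains $1$ and generates a dense subgroup.
Let $\omega:\Gamma\to\Bbb N$ be proper.
Then there are a cocycle $\alpha$ with Mackey action $W$ and finite sets $K_\gamma$ such that
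$$
\alpha_\gamma(x)\in H\cup K_\gamma\subset H^{\omega(\gamma)}\qquad\text{for all $\gamma\in\Gamma$ and a.e. $x$.}
\tag0-1
$$
\item"(ii)" Suppose that for each finitely generated subgroup of $\Gamma$, the measure $\mu$ is nonatomic on the $\sigma$-algebra of sets invariant under this subgroup.
Then there is a cocycle $\alpha$ with Mackey action $W$ such that every $\alpha_\gamma$ takes finitely many values.
\endroster
\endproclaim

For amenable $\Gamma$, all Mackey actions are amenable.
Hence, if $G$ is compactly generated, bounded cocycles of such $\Gamma$ realize every Mackey action that arbitrary cocycles do.
The properness of $\omega$ cannot be relaxed (see Remark~3.1).
Neither can the assumption on the action:

\proclaim{Theorem 0.3}
For every strongly ergodic action of $\Gamma$, there is a proper $\omega:\Gamma\to\Bbb N$ such that each real-valued cocycle with $|\alpha_\gamma|\le\omega(\gamma)$ a.e\. for all $\gamma$ is a coboundary.
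In particular, the conclusion of Theorem~\rom{0.2(i)} fails for $G=\Bbb Z$, $H=\{-1,0,1\}$ and the one-point action $W$.
\endproclaim

In \cite{AaWe3} and \cite{Da2}, the cocycle is a limit of coboundaries, and its essential values are created one at a time.
If $G$ is not Abelian then each new value is conjugated by the transfer function built before it.
The [FIA]-condition serves to control these conjugations.
We do not use essential values.
Instead we take a cocycle of the dyadic tail equivalence relation which already has the required Mackey action.
We pull it back to $X$ along a map whose coordinates are very nearly invariant.
This map is a nonsingular version, with prescribed rates, of the hyperfinite quotient of Jones and Schmidt \cite{JoSc}.
(For probability preserving actions, their quotient is used in \cite{Da1, Appendix~A} to obtain ergodic cocycles, with no bounds on them.)
The pulled back cocycle has rare but large jumps.
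The main step, Lemma~2.3, spreads each jump along a path in $G$ with steps in $H$, without leaving the cohomology class.
It uses two earlier devices.
One is to make a function trivial wherever the later functions vary, as with the internal and inner functions of \cite{AaWe3} and \cite{Da2}.
The other is a cut-off by the word distance along the orbits, as in the topological part of \cite{AaWe3}.

We also obtain a sharp form of \cite{Da2, Theorem~0.2(i)}.
There $G$ is a [FIA]-group and the values on the generators lie in the union of the conjugates of $H$.

\proclaim{Corollary 0.4}
Let $\Gamma$ be generated by a finite set $\Sigma$, and fix an action of $\Gamma$ which is not strongly ergodic.
Let $G$ be amenable and let $H\ni1$ be a symmetric subset of $G$.
An ergodic cocycle with $\alpha_\sigma(x)\in H$ for all $\sigma\in\Sigma$ and a.e\. $x$ exists if and only if $H$ generates a dense subgroup of $G$.
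\endproclaim

For example, let $G$ be any finitely generated amenable group.
By Theorem~0.2(i), every action of $\Bbb Z^2$ has an ergodic $G$-valued cocycle such that the word length of $\alpha_\gamma(x)$ never exceeds $1+\log\log(3+\|\gamma\|)$.

One case is not decided action by action.
If $\Gamma$ is neither finitely generated nor locally finite and $G$ is not compactly generated, then some actions have no bounded ergodic cocycle.
For an individual action we then have only the sufficient condition of Theorem~0.2(ii).

\head 1. Mackey actions and asymptotically invariant sets
\endhead

\subhead Mackey actions\endsubhead
Cocycles $\alpha$ and $\alpha'$ are {\it cohomologous} if $\alpha'_\gamma(x)=a(\gamma x)\alpha_\gamma(x)a(x)^{-1}$ for some measurable $a:X\to G$.
The {\it coboundaries} are the cocycles $\Delta a$ given by $\Delta_\gamma a(x):=a(\gamma x)a(x)^{-1}$.
We view the Mackey action of $\alpha$ as the action of $G$ by right translations on the algebra of those functions in $L^\infty(X\times G)$ that are invariant under the skew product.
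Isomorphic $G$-actions are identified.
Cohomologous cocycles have the same Mackey action.

The same notions apply to a cocycle of a countable nonsingular equivalence relation $\Cal E$, i.e\. a Borel map $\beta:\Cal E\to G$ with $\beta(z,z')\beta(z',z'')=\beta(z,z'')$.
Here the skew product is the relation $(z,\beta(z,z')g)\sim(z',g)$.
After a change on an invariant null set, the cocycle identity may be assumed to hold everywhere.
The relation $\Cal E$ is {\it hyperfinite} if it is, mod~0, an increasing union of Borel subrelations with finite classes.

We rely on the following known facts.
\roster
\item"(Fa1)" If $\Gamma$ is amenable then the Mackey action of every cocycle of an action of $\Gamma$ is amenable \cite{Zi}.
In particular, if such a cocycle is ergodic then $G$ is amenable.
\item"(Fa2)" Every amenable ergodic nonsingular $G$-action is the Mackey action of a cocycle of some ergodic hyperfinite nonsingular equivalence relation (\cite{GoSi2}, \cite{Ad--Gi}).
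\item"(Fa3)" The orbit equivalence relation of a nonsingular action of a countable amenable group is hyperfinite \cite{Co--We}.
All ergodic hyperfinite probability preserving equivalence relations on nonatomic standard spaces are isomorphic \cite{Dy}.
\endroster
For Theorem~0.1 and Corollary~0.4, (Fa2) is needed only for the one-point action.
In that case it is the classical existence theorem for ergodic cocycles quoted in \S0.

\subhead Cocycles of the tail equivalence relation\endsubhead
Let $Y:=\{0,1\}^{\Bbb N}$ and let $\nu$ be the product of the uniform measures on $\{0,1\}$.
For $n\ge0$, let $\Cal T_n$ consist of the pairs $(y,y')$ with $y_k=y'_k$ for all $k>n$.
Put $\Cal T:=\bigcup_n\Cal T_n$.
Call a sequence of Borel maps $h_n:Y\to G$, $n\ge1$, {\it adapted} if $h_n(y)$ depends only on $(y_k)_{k\ge n}$.
Given such a sequence, put $f_0:=1$ and $f_n:=h_1\cdots h_n$.
The formulas
$$
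\beta(y,y'):=f_n(y)f_n(y')^{-1},\qquad (y,y')\in\Cal T_n,
\tag1-1
$$
agree for different $n$ and define a cocycle of $\Cal T$.
We say that $(h_n)$ {\it generates} $\beta$.

The next lemma is a convenient form of (Fa2).
The passage to a dense subgroup goes back to Golodets and Sinelshchikov \cite{GoSi3}.

\proclaim{Lemma 1.1}
Let $W$ be an amenable ergodic nonsingular $G$-action and let $\Lambda$ be a dense subgroup of $G$.
Then $W$ is the Mackey action of a cocycle of $\Cal T$ generated by an adapted sequence $(h_n)$ such that each $h_n(Y)$ is a finite subset of $\Lambda$.
\endproclaim

\demo{Proof}
By (Fa2), $W$ is the Mackey action of a cocycle of an ergodic hyperfinite relation $\Cal E$ on a space $Z$.
Take a hyperfinite relation $\Cal E'$ of type $III_1$ on a space $Z'$, so that its Maharam extension to $Z'\times\Bbb R$ is ergodic.
The Maharam extension $\Cal E''$ of $\Cal E\times\Cal E'$ is hyperfinite and preserves an infinite nonatomic $\sigma$-finite measure on $Z\times Z'\times\Bbb R$.
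Lift the cocycle to $\Cal E''$ along the projection onto $Z$.
The pairs in $\Cal E''$ with equal $Z$-coordinates form a subrelation which is ergodic on each fiber $\{z\}\times Z'\times\Bbb R$, and the lifted cocycle is trivial on it.
Therefore the invariant functions of $\Cal E''$, and those of its skew product, do not depend on the coordinates in $Z'\times\Bbb R$.
Hence $\Cal E''$ is ergodic and the lifted cocycle has Mackey action $W$.
Restriction to a subset of measure $1$ does not change the Mackey action.
By (Fa3), we obtain a cocycle $\beta'$ of $\Cal T$ with Mackey action $W$.

Let $s_ny$ be the point obtained from $y$ by replacing its first $n$ coordinates with $0$.
Put $b_n(y):=\beta'(s_{n-1}y,s_ny)$.
Then $(b_n)$ is adapted.
It generates $\beta'$ because $b_1(y)\cdots b_n(y)=\beta'(y,s_ny)$.
Fix a bounded complete metric $d$ inducing the topology of $G$.
We choose successively maps $h_n$ with finitely many values, all in $\Lambda$, which depend only on $(y_k)_{k\ge n}$ and satisfy
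$$
\int_Y d(a_n,a_{n-1})\,d\nu<2^{-n},\qquad\text{where }a_n:=h_1\cdots h_n(b_1\cdots b_n)^{-1},\ a_0:=1.
$$
This is possible by dominated convergence: $b_n$ is a pointwise limit of maps of the required kind, and substituting $b_n$ for $h_n$ turns $a_n$ into $a_{n-1}$.
The sequence $(a_n)$ converges a.e\. to some $a:Y\to G$.
Let $\beta$ be the cocycle generated by $(h_n)$.
Then $\beta(y,y')=a_n(y)\beta'(y,y')a_n(y')^{-1}$ on $\Cal T_n$.
Letting $n\to\infty$, we see that $\beta$ is cohomologous to $\beta'$.
\qed
\enddemo

\subhead Asymptotically invariant sets\endsubhead
If a Borel equivalence relation on $X$ has finite classes then $\mu$ is nonatomic on the $\sigma$-algebra of its invariant sets.
Now let $\Gamma$ be amenable.
By (Fa3), its orbit relation is an increasing union of such relations $\Cal S_n$.
Choose an $\Cal S_n$-invariant set $A_n$ of measure $1/2$ for each $n$.
Then $(A_n)$ is asymptotically invariant, so the action is not strongly ergodic.

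We will need the following version of a standard lemma (cf\. \cite{JoSc}).

\proclaim{Lemma 1.2}
Suppose that the action of $\Gamma$ is not strongly ergodic.
Then for each finite measurable partition $\Cal P$ of $X$, there is an asymptotically invariant sequence $(A_n)$ with $\mu(A_n\cap P)=\mu(P)/2$ for all $P\in\Cal P$ and all $n$.
\endproclaim

\demo{Proof}
Let $I$ be the set of $t\in[0,1]$ such that $\mu(A_n)\to t$ for some asymptotically invariant sequence $(A_n)$.
For such a sequence, each weak$^*$ limit point of $(1_{A_n})$ in $L^\infty(X)$ is $\Gamma$-invariant and hence equals $t$.
Thus
$$
\mu(A_n\cap B)\to t\mu(B)\qquad\text{for all }B\in\goth B.
\tag1-2
$$
The set $I$ is closed, by a diagonal argument.
It contains $0$, $1$ and some $t\in(0,1)$.
Let $(A_n)$ correspond to this $t$, and let $(B_n)$ and $(B_n')$ correspond to $s,s'\in I$.
If $k_n\to\infty$ fast enough then, by \thetag{1-2}, the asymptotically invariant sets $(B_n\cap A_{k_n})\cup(B_n'\setminus A_{k_n})$ have measures tending to $ts+(1-t)s'$.
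Hence $I$ has no gaps, and $1/2\in I$.

Take a sequence corresponding to $1/2$.
By \thetag{1-2} and nonatomicity, we obtain the required equalities by changing its terms on sets whose measures tend to $0$.
Since the action is nonsingular, the sequence remains asymptotically invariant.
\qed
\enddemo

\head 2. Auxiliary lemmas
\endhead

In this section the action of $\Gamma$ is not strongly ergodic.
For a measurable map $\pi=(\pi_n)_{n\ge1}:X\to Y$ and $j\ge0$, let $\goth F_j$ be the $\sigma$-algebra generated by all $\pi_k$ with $k>j$.
Call $F\in L^\infty(X)$ {\it $j$-invariant} if, for each $\gamma\in\Gamma$,
$$
F(\gamma x)=F(x)\qquad\text{for a.e. $x$ such that }(\pi(\gamma x),\pi(x))\in\Cal T_j.
$$
Every $\goth F_j$-measurable function is $j$-invariant.

\proclaim{Lemma 2.1}
Let $Q_1\subset Q_2\subset\cdots$ be finite sets with union $\Gamma$.
There is a measurable map $\pi:X\to Y$ such that
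\roster
\item"(a)" $\mu\circ\pi^{-1}=\nu$,
\item"(b)" for each $n$, the set $E_n:=\{x\mid\pi_n(\gamma x)\ne\pi_n(x)\text{ for some }\gamma\in Q_n\}$ has measure less than $2^{-n}$,
\item"(c)" for each $j\ge0$, every $j$-invariant function is $\goth F_j$-measurable mod~$0$.
\endroster
Under the hypothesis of Theorem~\rom{0.2(ii)}, one can also have $E_n=\emptyset$ for all $n$.
\endproclaim

\demo{Proof}
We begin with an observation about an arbitrary finite partition $\Cal P$ of $X$.
Call a pair $(\gamma,\eta)\in\Gamma\times L^1(X)$ {\it $\Cal P$-admissible} if $\eta(x)=0$ whenever $x$ and $\gamma x$ lie in different atoms of $\Cal P$.
By nonsingularity, the functional $F\mapsto\int(F\circ\gamma-F)\eta\,d\mu$ on $L^\infty(X)$ is given by an element of $L^1(X)$.
Suppose that $F$ is annihilated by the functionals of all admissible pairs.
Then $F(\gamma x)=F(x)$ for a.e\. $x$ such that $x$ and $\gamma x$ lie in the same atom.
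By ergodicity, $F$ is constant on each atom.
The Hahn--Banach theorem now shows that for every $\xi\in L^1(X)$, the function $\xi-\Bbb E(\xi|\Cal P)$ lies in the closed linear span of these functionals.

Fix a dense sequence $(\xi_i)_{i\ge1}$ in $L^1(X)$.
We construct by induction the maps $\pi_n$ and finite sets $\emptyset=\Cal C_0\subset\Cal C_1\subset\cdots$ in $\Gamma\times L^1(X)$.
For $0\le j\le n$, let $\Cal P_{j,n}$ denote the partition generated by $\pi_{j+1},\dots,\pi_n$.
It is trivial if $j=n$.

Suppose that $\pi_1,\dots,\pi_{n-1}$ and $\Cal C_{n-1}$ have been chosen.
By Lemma~1.2, there is a set $A$ which bisects every atom of $\Cal P_{0,n-1}$ and is so nearly invariant that $\pi_n:=1_A$ satisfies (b) and
$$
\sum_{(\gamma,\eta)\in\Cal C_{n-1}}\int_{\{\pi_n\circ\gamma\ne\pi_n\}}|\eta|\,d\mu<2^{-n}.
\tag2-1
$$
Under the hypothesis of Theorem~0.2(ii), we take $A$ invariant under the subgroup generated by $Q_n$ and the group elements occurring in $\Cal C_{n-1}$.
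Such an $A$ exists by Lyapunov's convexity theorem, applied to the nonatomic vector measure $A\mapsto(\mu(A\cap P))_{P\in\Cal P_{0,n-1}}$ on the invariant sets of this subgroup.
Then $E_n=\emptyset$ and \thetag{2-1} is trivial.

Next, for $1\le i\le n$ and $0\le j\le n$, the observation provides a finite set $\Cal C_{i,j,n}$ of $\Cal P_{j,n}$-admissible pairs such that
$$
\bigg|\int F\,\big(\xi_i-\Bbb E(\xi_i|\Cal P_{j,n})\big)\,d\mu-\sum_{(\gamma,\eta)\in\Cal C_{i,j,n}}\int(F\circ\gamma-F)\eta\,d\mu\bigg|\le\frac1n
\tag2-2
$$
whenever $\|F\|_\infty\le1$.
Let $\Cal C_n$ be the union of $\Cal C_{n-1}$ and these sets.
This completes the induction.
Properties (a) and (b) hold by construction.

Let $F$ be $j$-invariant with $\|F\|_\infty\le1$, and let $n\ge\max(i,j)$.
For $(\gamma,\eta)\in\Cal C_{i,j,n}$, the function $(F\circ\gamma-F)\eta$ vanishes a.e\. outside $\bigcup_{k>n}\{\pi_k\circ\gamma\ne\pi_k\}$.
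By \thetag{2-1}, the sum in \thetag{2-2} has modulus at most $2\sum_{k>n}2^{-k}$.
Let $n\to\infty$ in \thetag{2-2}.
The martingale convergence theorem gives
$$
\int F\xi_i\,d\mu=\int F\,\Bbb E(\xi_i|\goth F_j)\,d\mu=\int\Bbb E(F|\goth F_j)\,\xi_i\,d\mu
$$
for all $i$.
Hence $F=\Bbb E(F|\goth F_j)$, which proves (c).
\qed
\enddemo

By (b) and the Borel--Cantelli lemma, $(\pi(\gamma x),\pi(x))\in\Cal T$ for all $\gamma$ and a.e\. $x$.
So each cocycle $\beta$ of the form \thetag{1-1} pulls back to a cocycle of the $\Gamma$-action:
$$
(\pi^*\beta)_\gamma(x):=\beta(\pi(\gamma x),\pi(x)).
$$

\proclaim{Lemma 2.2}
If $\pi$ is as in Lemma~\rom{2.1} then $\pi^*\beta$ and $\beta$ have the same Mackey action.
\endproclaim

\demo{Proof}
By \thetag{1-1}, a function $\phi\in L^\infty(Y\times G)$ is invariant under the skew product of $\beta$ if and only if, for every $n$, the function $\phi(y,f_n(y)g)$ does not depend on $y_1,\dots,y_n$ mod~$0$.

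For $F\in L^\infty(X\times G)$, put $F_n(x,g):=F(x,f_n(\pi(x))g)$.
Again by \thetag{1-1}, $F$ is invariant under the skew product of $\pi^*\beta$ if and only if $F_n(\cdot,g)$ is $n$-invariant for every $n\ge0$ and a.e\. $g$.
By Lemma~2.1(c) and Fubini's theorem, this means that each $F_n$ agrees a.e\. with a measurable function of $(\pi_k(x))_{k>n}$ and $g$.

Taking $n=0$, we see that every invariant $F$ has the form $F(x,g)=\phi(\pi(x),g)$.
For $F$ of this form, the two criteria are equivalent by Lemma~2.1(a).
Hence $\phi\mapsto\phi\circ(\pi\times\text{id})$ is an isomorphism between the two algebras of invariant functions.
It commutes with the right translations.
\qed
\enddemo

We come to the main step.

\proclaim{Lemma 2.3}
Let $H\ni1$ be a symmetric subset of $G$.
Let $\beta$ be generated by an adapted sequence $(h_n)$ such that $h_n(Y)$ is a finite subset of $H^{L_n}$, where $L_n\in\Bbb N$.
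Put $l_0:=0$ and $l_n:=L_1+\dots+L_n$.
Let $1\in\Sigma_1\subset\Sigma_2\subset\cdots$ be finite symmetric sets with union $\Gamma$, and let $\pi$ be given by Lemma~\rom{2.1} for $Q_n:=\Sigma_n^{l_n+1}$.
Then there are a cocycle $\alpha$ cohomologous to $\pi^*\beta$ and finite sets $K_n\subset H^{2l_{n-1}}$ such that
$$
\alpha_\gamma(x)\in H\cup K_n\qquad\text{for all $n\ge1$, $\gamma\in\Sigma_n$ and a.e. $x$.}
$$
\endproclaim

\demo{Proof}
We will replace $h_n\circ\pi$ with a map $u_n$ which equals $1$ on a set $D_n$ and equals $h_n\circ\pi$ outside a larger set $N_n$.
Put
$$
\gather
B_k:=\{x\mid\pi_k(\sigma x)\ne\pi_k(x)\text{ for some }\sigma\in\Sigma_k\},\\
D_n:=\bigcup_{k\ge n}\Sigma_k^{l_k-l_n}B_k,\qquad N_n:=\Sigma_n^{L_n}D_n.
\endgather
$$
Since $\Sigma_n\subset\Sigma_k$ for $k\ge n$, we have $N_n\subset\bigcup_{k\ge n}\Sigma_k^{l_k-l_{n-1}}B_k$.
If $x\in\Sigma_k^{l_k}B_k$ then $\pi_k$ is not constant on $Q_kx$, and so $x\in E_k$.
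These two remarks give
$$
N_{n+1}\subset D_n\subset N_n\subset\bigcup_{k\ge n}E_k\qquad\text{for all }n\ge1.
\tag2-3
$$
Consider the truncated distance to $D_n$:
$$
t_n(x):=\min\big(\{L_n\}\cup\{t\ge0\mid x\in\Sigma_n^tD_n\}\big).
$$
It equals $0$ on $D_n$ and $L_n$ outside $N_n$.
Also, $|t_n(\sigma x)-t_n(x)|\le1$ for $\sigma\in\Sigma_n$.
For each $g\in h_n(Y)$, fix a path $q_{n,g}:\{0,\dots,L_n\}\to G$ with
$$
q_{n,g}(0)=1,\quad q_{n,g}(L_n)=g,\quad q_{n,g}(t+1)q_{n,g}(t)^{-1}\in H\text{ for }0\le t<L_n.
$$
Define
$$
u_n(x):=q_{n,h_n(\pi(x))}(t_n(x)).
$$
Then $u_n(X)$ is a finite subset of $H^{L_n}$, $u_n=1$ on $D_n$, and $u_n=h_n\circ\pi$ outside $N_n$.

We claim that if $\sigma\in\Sigma_m$ and $u_m(\sigma x)\ne u_m(x)$ then
$$
u_m(\sigma x)u_m(x)^{-1}\in H\quad\text{and}\quad u_k(\sigma x)=u_k(x)=1\text{ for all }k<m.
\tag2-4
$$
Suppose first that $h_m(\pi(\sigma x))\ne h_m(\pi(x))$.
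As $(h_n)$ is adapted, $\pi_k(\sigma x)\ne\pi_k(x)$ for some $k\ge m$.
Since $\sigma^{\pm1}\in\Sigma_k$, both $x$ and $\sigma x$ lie in $B_k\subset D_m$.
Then $u_m$ equals $1$ at both points, contrary to the assumption.
Thus $u_m(\sigma x)$ and $u_m(x)$ are read off the same path, and the times $t_m(\sigma x)$ and $t_m(x)$ differ by exactly $1$.
This gives the first assertion in \thetag{2-4}.
The smaller of the two times is at most $L_m-1$, so both $x$ and $\sigma x$ lie in $N_m$.
By \thetag{2-3}, $N_m\subset D_k$ for all $k<m$.
This gives the second assertion.

Put $v_0:=1$ and $v_n:=u_1\cdots u_n$.
By \thetag{2-3} and Lemma~2.1(b), almost every $x$ lies in only finitely many $N_n$.
For such $x$, we have $u_n(x)=h_n(\pi(x))$ for all large $n$.
Hence the sequence $v_n(x)f_n(\pi(x))^{-1}$ is eventually constant.
Denote its final value by $a(x)$ and set
$$
\alpha_\gamma(x):=a(\gamma x)\,(\pi^*\beta)_\gamma(x)\,a(x)^{-1}.
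$$
By \thetag{1-1}, for every $\gamma$ and a.e\. $x$,
$$
\alpha_\gamma(x)=v_r(\gamma x)v_r(x)^{-1}\qquad\text{for all sufficiently large $r$.}
\tag2-5
$$

Let $K_n:=v_{n-1}(X)v_{n-1}(X)^{-1}$.
This is a finite subset of $H^{2l_{n-1}}$.
Take $\gamma\in\Sigma_n$, a point $x$ and $r\ge n$ for which the equality in \thetag{2-5} holds.
If $u_m(\gamma x)=u_m(x)$ for all $m$ with $n\le m\le r$ then
$\alpha_\gamma(x)=v_{n-1}(\gamma x)v_{n-1}(x)^{-1}\in K_n$.
Otherwise, let $m$ be the largest index in this range with $u_m(\gamma x)\ne u_m(x)$.
Since $\gamma\in\Sigma_m$, it follows from \thetag{2-4} that
$$
\alpha_\gamma(x)=v_{m-1}(\gamma x)u_m(\gamma x)u_m(x)^{-1}v_{m-1}(x)^{-1}=u_m(\gamma x)u_m(x)^{-1}\in H.\qed
$$
\enddemo

\head 3. Proof of the main results
\endhead

\demo{Proof of Theorem \rom{0.2}}
(i) Apply Lemma~1.1 with $\Lambda:=\bigcup_kH^k$.
We obtain a cocycle $\beta$ with Mackey action $W$, generated by an adapted sequence $(h_n)$ such that $h_n(Y)$ is a finite subset of $H^{L_n}$ for some $L_n\in\Bbb N$.
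Define $l_n$ as in Lemma~2.3.
Since $\omega$ is proper, there are finite symmetric sets $1\in\Sigma_1\subset\Sigma_2\subset\cdots$ with union $\Gamma$ such that $\omega\ge2l_n$ outside $\Sigma_n$.
Let $\pi$, $\alpha$ and $K_n$ be as in Lemma~2.3.
By Lemma~2.2, the Mackey action of $\alpha$ is $W$.
Given $\gamma$, take the least $n$ with $\gamma\in\Sigma_n$.
Then $2l_{n-1}\le\omega(\gamma)$, so \thetag{0-1} holds with $K_\gamma:=K_n$.

(ii) Take $\beta$ from Lemma~1.1 with $\Lambda:=G$.
Take $\pi$ from Lemma~2.1, for any sequence $(Q_n)$, with all $E_n$ empty.
By Lemma~2.2, $\alpha:=\pi^*\beta$ has Mackey action $W$.
If $\gamma\in Q_n$ then $\pi_k\circ\gamma=\pi_k$ for all $k\ge n$.
Hence $\alpha_\gamma(x)=f_{n-1}(\pi(\gamma x))f_{n-1}(\pi(x))^{-1}$, and this takes finitely many values.
\qed
\enddemo

\demo{Proof of Theorem \rom{0.1}}
(c)$\Rightarrow$(a).
As shown in \S1, the action is not strongly ergodic.
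Let $W$ be the one-point action.
If $G$ is compactly generated, apply Theorem~0.2(i) with a compact symmetric generating set $H\ni1$ and any proper $\omega$.
If $\Gamma$ is locally finite then its finitely generated subgroups have finite orbits, so Theorem~0.2(ii) applies.

(a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(d) holds because Bernoulli actions are free.

(b)$\Rightarrow$(c).
By (Fa1), $G$ is amenable.
Suppose that $\Gamma$ has an infinite finitely generated subgroup $\Gamma_0$.
Take a Bernoulli action of $\Gamma_0$ on a space $X_0$ and induce it to $\Gamma$.
After passing to an equivalent probability measure, we get a free action of $\Gamma$ on a space $X\supset X_0$ with $\gamma X_0=X_0$ for $\gamma\in\Gamma_0$ and $\gamma X_0\cap X_0=\emptyset$ for $\gamma\notin\Gamma_0$.
Let $\alpha$ be a bounded ergodic cocycle of this action.
Some compact neighborhood of $1$ in $G$ contains almost all values of $\alpha_\sigma$ for all $\sigma$ in a finite generating set of $\Gamma_0$.
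It generates an open subgroup $G_0$, and $\alpha_\gamma\in G_0$ a.e\. for all $\gamma\in\Gamma_0$.
The saturation of $X_0\times G_0$ under the skew product has positive measure, and it meets $X_0\times G$ in $X_0\times G_0$ mod~$0$.
By ergodicity, the open set $G\setminus G_0$ is null and hence empty.
So $G$ is compactly generated.

If $\Gamma$ is finitely generated, the same argument with $\Gamma_0:=\Gamma$ and $X_0:=X$ applies to an arbitrary action.
This proves (d)$\Rightarrow$(c).
\qed
\enddemo

\demo{Proof of Corollary \rom{0.4}}
If $H$ generates a dense subgroup, apply Theorem~0.2(i) to the one-point action and a proper $\omega$ which equals $1$ on $\Sigma$.
Conversely, suppose that $H$ lies in a proper closed subgroup $G_0$.
Then all $\alpha_\gamma$ take values in $G_0$, and $(x,g)\mapsto G_0g$ is an invariant map which is not essentially constant.
\qed
\enddemo

The next proof combines two known ideas.
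The first is that a harmonic cocycle grows like $\sqrt n$ along a reversible random walk (cf\. \cite{NaPe}).
The second is that the coboundaries of a strongly ergodic action form a closed set \cite{Sc}.
We give the details because $\mu$ is only quasi-invariant.

\demo{Proof of Theorem \rom{0.3}}
We write real-valued cocycles additively.

{\it Step 1: the choice of $\omega$.}
Fix a probability $p$ on $\Gamma$ with full support.
Consider the involution $\iota(\gamma,x):=(\gamma^{-1},\gamma x)$ of $\Gamma\times X$.
Let $\kappa$ be the average of $p\times\mu$ and its image under $\iota$.
Then $\kappa$ is $\iota$-invariant and equivalent to $p\times\mu$.
Disintegrate it as $\kappa=\int p_x\times\delta_x\,d\mu'(x)$, where $\mu'\sim\mu$.
Define a Markov chain as follows: $x_0$ has law $\mu'$, the element $\gamma_{k+1}$ has law $p_{x_k}$ given the past, and $x_{k+1}:=\gamma_{k+1}x_k$.
By the $\iota$-invariance, each pair $(\gamma_{k+1},x_k)$ has law $\kappa$, and
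$$
Mf(x):=\sum_{\gamma\in\Gamma}p_x(\gamma)f(\gamma x)
$$
defines a self-adjoint contraction on $L^2(\mu')$.
Put $w_n:=\gamma_n\cdots\gamma_1$.
Choose finite sets $C_1\subset C_2\subset\cdots$ with union $\Gamma$ such that $\Bbb P(w_n\notin C_k)<2^{-k}$ whenever $n\le2^k$.
Let $\omega(\gamma):=\min\{k\mid\gamma\in C_k\}$.
Then $\omega$ is proper, and $\Bbb P(\omega(w_n)>k)<2^{-k}$ for positive integers $k\ge\log_2n$.
Hence
$$
\Bbb E\,\omega(w_n)^2=O(\log^2(n+1)),\qquad n\ge1.
\tag3-1
$$

{\it Step 2: a cocycle with $|\alpha_\gamma|\le\omega(\gamma)$ is a limit of coboundaries.}
Regard cocycles as functions on $\Gamma\times X$.
Those lying in $L^2(\kappa)$ form a closed subspace $\Cal Z$.
Let $\Cal Z_0$ be the closure of $\{\Delta f\mid f\in L^2(\mu')\}$ in $\Cal Z$.
For $c\in\Cal Z$, put $[c]_n:=(\Bbb E\,c_{w_n}(x_0)^2)^{1/2}$.
Since
$$
c_{w_n}(x_0)=\sum_{k=0}^{n-1}c_{\gamma_{k+1}}(x_k),
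\tag3-2
$$
this is a continuous seminorm on $\Cal Z$.
We have $1-t^n\le n(1-t)$ on $[-1,1]$, so the spectral theorem gives
$$
[\Delta f]_n^2=2\langle f-M^nf,f\rangle\le2n\langle f-Mf,f\rangle=n\|\Delta f\|^2.
$$
Thus $[b]_n\le\sqrt n\,\|b\|$ for all $b\in\Cal Z_0$.
As $[\Delta f]_n\le2\|f\|$, approximation by coboundaries yields $[b]_n=o(\sqrt n)$ for all $b\in\Cal Z_0$.

Now let $c\in\Cal Z$ be orthogonal to $\Cal Z_0$.
Since $c\circ\iota=-c$, we have
$0=\langle c,\Delta f\rangle=-2\int c_\gamma(x)f(x)\,d\kappa(\gamma,x)$ for all $f\in L^2(\mu')$.
Hence $\sum_\gamma p_x(\gamma)c_\gamma(x)=0$ a.e.
The summands in \thetag{3-2} are therefore martingale differences, and $[c]_n=\sqrt n\,\|c\|$.

By \thetag{3-1}, $\alpha\in\Cal Z$ and $[\alpha]_n=o(\sqrt n)$.
Write $\alpha=b+c$ with $b\in\Cal Z_0$ and $c\perp\Cal Z_0$.
Then $\sqrt n\,\|c\|\le[\alpha]_n+[b]_n=o(\sqrt n)$, so $c=0$.
Consequently, there are functions $\varphi_n$ such that $\Delta_\gamma\varphi_n\to\alpha_\gamma$ in measure for each $\gamma$.

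{\it Step 3: $\alpha$ is a coboundary.}
Suppose that $0$ is a median of each function $\psi_n$ and that $\Delta_\gamma\psi_n\to0$ in measure for all $\gamma$.
We claim that $\psi_n\to0$ in measure.
If not, we may pass to a subsequence and change signs so that $\mu(\{\psi_n>\epsilon\})>\epsilon$ for some $\epsilon>0$ and all $n$.
For $A_{n,t}:=\{\psi_n>t\}$ we have
$$
\int_0^\epsilon\sum_\gamma p(\gamma)\mu(A_{n,t}\triangle\gamma^{-1}A_{n,t})\,dt\le\sum_\gamma p(\gamma)\int_X\min(\epsilon,|\Delta_\gamma\psi_n|)\,d\mu\to0.
$$
So $(A_{n,t_n})$ is asymptotically invariant for suitable $t_n\in(0,\epsilon)$.
Since $\epsilon<\mu(A_{n,t_n})\le1/2$, this contradicts strong ergodicity and proves the claim.

By the claim, $\varphi_n-\varphi_m$ minus its median tends to $0$ in measure as $n,m\to\infty$.
Hence there are a subsequence $(n_k)$ and constants $r_k$ such that $\varphi_{n_k}-r_k$ converges in measure to a function $\varphi$.
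Then $\alpha=\Delta\varphi$.

Finally, if $\alpha$ is $\Bbb Z$-valued then the set $\{(x,k)\in X\times\Bbb Z\mid |k-\varphi(x)|<1\}$ is invariant under the skew product and is neither null nor conull.
So $\alpha$ is not ergodic.
\qed
\enddemo

\remark{Remark \rom{3.1}}
Let $\Gamma=\Bbb Z$ act by a mixing probability preserving transformation $T$, and let $\omega:\Bbb Z\to\Bbb N$.
Then an ergodic $\Bbb Z$-valued cocycle with $|\alpha_n|\le\omega(n)$ for all $n$ exists if and only if $\omega$ is proper.
Sufficiency is Theorem~0.2(i).
For necessity (cf\. \cite{AaWe1}), suppose that $|\alpha_{n_k}|\le C$ along a sequence with $|n_k|\to\infty$.
For every $n$,
$$
|\alpha_n\circ T^{n_k}-\alpha_n|=|\alpha_{n_k}\circ T^n-\alpha_{n_k}|\le2C.
$$
By mixing, any two values taken by $\alpha_n$ with positive probability differ by at most $2C$.
Also $|n_k\int\alpha_1\,d\mu|\le C$ for all $k$, so every $\alpha_n$ has mean zero.
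Thus $|\alpha_n|\le2C$ for all $n$.
The saturation of $X\times\{0\}$ then lies in $X\times[-2C,2C]$, and $\alpha$ is not ergodic.
\endremark

\Refs
\widestnumber\key{AaWe3xx}

\ref\key AaWe1 \by J. Aaronson and B. Weiss \paper Remarks on the tightness of cocycles \jour Colloq. Math. \vol 84/85 \yr 2000 \pages 363--376\endref

\ref\key AaWe2 \bysame \paper On Herman's theorem for ergodic, amenable group extensions of endomorphisms \jour Ergodic Theory Dynam. Systems \vol 24 \yr 2004 \pages 1283--1293\endref

\ref\key AaWe3 \bysame \paper On the bounded cohomology of ergodic group actions \paperinfo arXiv:1712.05196\endref

\ref\key Ad--Gi \by S. Adams, G. A. Elliott and T. Giordano \paper Amenable actions of groups \jour Trans. Amer. Math. Soc. \vol 344 \yr 1994 \pages 803--822\endref

\ref\key Co--We \by A. Connes, J. Feldman and B. Weiss \paper An amenable equivalence relation is generated by a single transformation \jour Ergodic Theory Dynam. Systems \vol 1 \yr 1981 \pages 431--450\endref

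\ref\key Da1 \by A. I. Danilenko \paper Furstenberg entropy values for nonsingular actions of groups without property (T) \paperinfo arXiv:1512.05139\endref

\ref\key Da2 \bysame \paper On the bounded cohomology for ergodic nonsingular actions of amenable groups \paperinfo arXiv:1909.00620\endref

\ref\key Dy \by H. A. Dye \paper On groups of measure preserving transformations. I \jour Amer. J. Math. \vol 81 \yr 1959 \pages 119--159\endref

\ref\key GoSi1 \by V. Ya. Golodets and S. D. Sinelshchikov \paper Locally compact groups appearing as ranges of cocycles of ergodic $\Bbb Z$-actions \jour Ergodic Theory Dynam. Systems \vol 5 \yr 1985 \pages 47--57\endref

\ref\key GoSi2 \bysame \paper Amenable ergodic actions of groups and images of cocycles \jour Soviet Math. Dokl. \vol 41 \yr 1990 \pages 523--526\endref

\ref\key GoSi3 \bysame \paper Classification and structure of cocycles of amenable ergodic equivalence relations \jour J. Funct. Anal. \vol 121 \yr 1994 \pages 455--485\endref

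\ref\key Her \by M. R. Herman \paper Construction de diff\'eomorphismes ergodiques \paperinfo unpublished manuscript\endref

\ref\key JoSc \by V. F. R. Jones and K. Schmidt \paper Asymptotically invariant sequences and approximate finiteness \jour Amer. J. Math. \vol 109 \yr 1987 \pages 91--114\endref

\ref\key NaPe \by A. Naor and Y. Peres \paper Embeddings of discrete groups and the speed of random walks \jour Int. Math. Res. Not. \yr 2008 \finalinfo Art. ID rnn076\endref

\ref\key Sc \by K. Schmidt \paper Asymptotically invariant sequences and an action of $SL(2,\Bbb Z)$ on the $2$-sphere \jour Israel J. Math. \vol 37 \yr 1980 \pages 193--208\endref

\ref\key Zi \by R. J. Zimmer \paper Amenable ergodic group actions and an application to Poisson boundaries of random walks \jour J. Funct. Anal. \vol 27 \yr 1978 \pages 350--372\endref

\endRefs

\enddocument
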